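\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Gr{\mathrm{Gr}}
\def\DD{\mathrm{DD}}
\def\CS{\mathrm{CS}}
\def\cd{\check{\delta}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}

\title{A Direct Construction of the Canonical 2-Gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Upmeier's theorem that the second Beilinson--Chern class of a holomorphic vector bundle is represented by a functorial, finite-dimensional holomorphic bundle 2-gerbe. The 2-gerbe and its holomorphic connection are written down without choices, and all coherence conditions reduce to the addition of singular chains. The result holds on every complex manifold.
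\end{abstract}

\maketitle

\section{Introduction}

The determinant turns a holomorphic vector bundle $E\to X$ into a line bundle representing $c_1(E)$. Upmeier \cite{Up} found a counterpart for $c_2$: a finite-dimensional holomorphic bundle $2$-gerbe, functorial in $E$, which represents the Be{\u\i}linson--Chern class $c_2^B(E)$ of \cite{Be}. For the cotangent bundle it is called the canonical $2$-gerbe of $X$. The purpose of this paper is to prove his theorem by a simpler route.

There are two approaches in the literature. The first is cohomological. In \cite{Up} a gerbe on $\GL(n,\C)$ is built from generalized eigenspaces, shown to be holomorphic by spectral analysis, and compared with a known gerbe on $\mathrm{U}(n)$. A multiplicative structure is then obtained, without a formula, from the Deligne cohomology of the simplicial manifold $B\GL(n,\C)_\bullet$. Tellez-Dominguez \cite{TD} extends this to reductive groups, again through simplicial sheaf cohomology. The second approach is geometric and is the closest to ours. Brylinski and McLaughlin \cite{BM1,BM2} construct $2$-gerbes for degree four classes, including holomorphic ones, by means of infinite-dimensional spaces. For simply connected compact groups, Stevenson \cite{St} recasts their construction in terms of bundle $2$-gerbes. In \cite{BM3} they obtain \v{C}ech cocycles for characteristic classes by integration over moving simplices in homogeneous spaces.

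We borrow the moving simplices from \cite{BM3}. We also use the Wess--Zumino line of a loop, which goes back to \cite{Wi} and underlies the tautological gerbe of \cite{Mu}. Three observations make the proof short.
\begin{itemize}
\item The isomorphisms $\C^{n-1}\oplus\det E\to E$ of determinant one form a bundle with $2$-connected fibers. Working there removes the difficulty that $\GL(n,\C)$ is not simply connected.
\item The Wess--Zumino line, together with a suitable connection, is additive on formal sums of exponential paths. This one fact supplies every structure map and every axiom of the $2$-gerbe, on finite-dimensional spaces.
\item A functorial class in Deligne cohomology is determined by its value on a Grassmannian, even though $E$ need not be pulled back from one. This is Totaro's approximation of classifying spaces \cite{To}, transferred to complex manifolds by a classical extension theorem of Scheja \cite{Sch}.
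\end{itemize}

The paper is organized as follows. Section~\ref{sec:gerbes} recalls the definitions. Section~\ref{sec:line} constructs the additive line bundle, and Section~\ref{sec:canonical} assembles the $2$-gerbe from it. In Section~\ref{sec:class} we compute its class and obtain the main theorem of \cite{Up} (Theorem~1.3 there, Theorem~3 in the arXiv version), with no algebraicity assumption in the last part.

\begin{theorem}\label{thm:main}
Every holomorphic vector bundle $E$ on a complex manifold $X$ determines a finite-dimensional holomorphic $2$-gerbe $\mathfrak{G}(E)$ with holomorphic connection, such that:
\begin{enumerate}
\item For holomorphic $f\colon X'\to X$ there is a canonical isomorphism $\mathfrak{G}(f^*E)\cong f^*\mathfrak{G}(E)$.
\item The image of $\DD(\mathfrak{G}(E))$ in $H^4(X;\Z)$ is $c_2(E)$.
\item $\DD(\mathfrak{G}(E))=c_2^B(E)$ in $H^4(X,\Z(2)_D)$.
\end{enumerate}
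\end{theorem}

Besides Scheja's theorem, the proof uses Stokes' theorem, Chern--Weil theory, and the low-degree cohomology of $\SL(n,\C)$ and of Grassmannians. It needs no simplicial cohomology, no classification of gerbes, and no result proved in \cite{Up}.

The multiplicative gerbe from which \cite{Up} starts is a by-product. In Section~\ref{sec:group} we show:

\begin{theorem}\label{thm:group}
The $2$-gerbe $\mathfrak{G}(E)$ is induced, through the frame bundle, by an explicit finite-dimensional multiplicative holomorphic gerbe with connection on $\GL(n,\C)$. The class of this gerbe generates $H^2(\GL(n,\C),\O^*)$.
\end{theorem}

\subsection*{Notation}

Manifolds are paracompact. Bundles, sections and connections are holomorphic unless they are called smooth, and \emph{parallel} means connection-preserving. The rank of $E$ is $n\geq 1$, and $G=\GL(n,\C)$ has Lie algebra $\mathfrak{g}$. We write $V^{[k]}$ for the $k$-fold fiber product of a submersion and $\cd$ for the \v{C}ech differential.

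\section{Holomorphic 2-Gerbes and Connections}\label{sec:gerbes}

\subsection{2-Gerbes}

We use the definition of \cite[Section~6]{Up}, in its unwound form. Let $V\to X$ and $Y\to V^{[2]}$ be surjective submersions. For points $v_1,v_2,\ldots$ in one fiber of $V$, a point of $Y$ over $(v_i,v_j)$ is denoted $y_{ij}$. Let $Z$ be the manifold of \emph{triangles} $z=(y_{12},y_{23},y_{13})$ and $W$ the manifold of \emph{tetrahedra} $(y_{ij})_{1\leq i<j\leq 4}$. The general definition allows further submersions onto $Z$ and $W$, which we take to be identities.

\begin{definition}\label{def:2gerbe}
A \emph{holomorphic $2$-gerbe with connection} on these spaces consists of line bundles with connection $L\to Y^{[2]}$ and $R\to Z$, together with parallel isomorphisms
\begin{align*}
m&\colon L_{y,y'}\otimes L_{y',y''}\to L_{y,y''} &&\text{over }Y^{[3]},\\
\phi&\colon L_{y_{12},y'_{12}}\otimes L_{y_{23},y'_{23}}\otimes R_{z'}\to R_z\otimes L_{y_{13},y'_{13}} &&\text{over }Z\times_{V^{[3]}}Z,\\
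\psi&\colon R_{124}\otimes R_{234}\to R_{134}\otimes R_{123} &&\text{over }W.
\end{align*}
Here $R_{ijk}$ is the fiber at $(y_{ij},y_{jk},y_{ik})$. There are four axioms. The product $m$ is associative, so that $(Y,L,m)$ is a gerbe. The map $\phi$ commutes with $m$, so that $M=(Z,R,\phi)$ is a morphism of gerbes. The map $\psi$ commutes with $\phi$, so that it is an associativity transformation for $M$. Finally, $\psi$ satisfies the pentagon identity.
\end{definition}

Each axiom equates two composites of $m,\phi,\psi$, tensored with identities and up to reordering of factors. This is all we need to know about them.

\subsection{Deligne Cohomology}

Let $\Z(2)_D$ be the complex of sheaves $\Z\to\O\xrightarrow{d}\Omega^1$ in degrees $0,1,2$. Through $\exp(2\pi i\,\cdot)$ it is quasi-isomorphic to $\O^*\xrightarrow{d\log}\Omega^1$ in degrees $1,2$.

Given a $2$-gerbe, choose sections $v_\alpha$ of $V$ on an open cover, sections $y_{\alpha\beta}$ of $Y$ over $(v_\alpha,v_\beta)$, and trivializations of $R_{\alpha\beta\gamma}$. This is possible because data which exist locally on the $k$-fold intersections of a cover exist on the whole $k$-fold intersections of a suitable refinement \cite[Lemma~7.2.3.5]{Lu}. In these trivializations, $\psi$ is a function $g_{\alpha\beta\gamma\delta}$ and the connection on $R$ is a $1$-form $A_{\alpha\beta\gamma}$. The pair $(g,A)$ is a cocycle. Its class is the \emph{Dixmier--Douady class} $\DD\in H^4(X,\Z(2)_D)$, which commutes with pullback. Its image $\DD^{\mathrm{top}}\in H^4(X;\Z)$ is represented by $\cd\bigl(\frac{1}{2\pi i}\log g\bigr)$.

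The class $c_2^B(E)\in H^4(X,\Z(2)_D)$ is defined in \cite{Be} and \cite[\S 8]{EV} for algebraic bundles. For arbitrary holomorphic bundles see \cite[Theorem~3.1]{Br} or \cite[Section~8]{Ha}. We use only that it commutes with pullback and maps to $c_2(E)$.

\section{The Line Bundle of a Cycle}\label{sec:line}

In this section $E\to S$ is a vector bundle over any complex manifold.

\subsection{Unimodular Isomorphisms}

Put $E_0=\C^{n-1}\oplus\det E$, so that $\det E_0=\det E$. Let $\pi\colon F\to S$ be the bundle with fibers
\[
F_s=\{u\colon (E_0)_s\to E_s \text{ linear}\mid \det u=1\}.
\]
A frame $p=(p_1,\ldots,p_n)$ of $E_s$ gives a point $\hat p\in F_s$, which sends $e_j\mapsto p_j$ for $j<n$ and $p_1\wedge\cdots\wedge p_n\mapsto p_n$. A frame over $U\subset S$ identifies $F|_U$ with $U\times\SL(n,\C)$.

On each fiber $F_s$ we have the forms
\[
\theta_L=u^{-1}du,\qquad \theta_R=du\,u^{-1},\qquad \eta=\frac{1}{24\pi^2}\tr(\theta_L^3).
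\]
We recall the classical facts that $\SL(n,\C)$ has $H_1=H_2=0$, and that $\eta$ is closed, has integer periods and generates $H^3(\SL(n,\C);\Z)$.

For $a\in\End E_s$ let $a_0=0\oplus\tr a\in\End (E_0)_s$. Then $a^\sharp=au-ua_0$ is a vector field on $F_s$. Since $d\theta_L=-\theta_L^2$ and $d\theta_R=\theta_R^2$,
\begin{equation}\label{moment}
\iota_{a^\sharp}\eta=\frac{\tr(a\theta_R^2)-\tr(a_0\theta_L^2)}{8\pi^2}=d\mu_a,
\qquad\text{where}\quad
\mu_a=\frac{\tr(a\theta_R)+\tr(a_0\theta_L)}{8\pi^2}.
\end{equation}
This is an infinitesimal form of the Polyakov--Wiegmann identity \cite{PW}.

\subsection{Families of Chains}

For $U\subset S$ open, let $C_k(U)$ be the free abelian group on the smooth maps $\sigma\colon U\times\Delta^k\to F$ for which every $\sigma(\cdot,t)$ is a holomorphic section. With the singular boundary $\partial$ these groups form a chain complex.

\begin{lemma}\label{lem:fill}
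For $k=1,2$, every cycle in $C_k(U)$ is locally a boundary.
\end{lemma}

\begin{proof}
We may assume that $U$ is a ball about $0$ and that $F|_U$ is trivial, so that simplices are maps to $\SL(n,\C)$. The homotopy $\sigma(rs,t)$, $0\leq r\leq 1$, is holomorphic in $s$ and commutes with faces. Its prism operator makes any cycle homologous to one that does not depend on $s$. That is a smooth singular $k$-cycle in $\SL(n,\C)$, so it bounds.
\end{proof}

For a smooth form $\omega$ on $F$ and $T\in C_k(U)$, let $\int_T\omega$ be the form on $U$ obtained by integrating over $\Delta^k$, with the differentials of $U$ written first. For a $3$-form, Stokes' theorem reads
\begin{equation}\label{stokes}
\int_T d\omega=d\int_T\omega+(-1)^k\int_{\partial T}\omega.
\end{equation}

A connection $\nabla$ on $E|_U$ induces $\nabla_0=d\oplus\det\nabla$ on $E_0$, and hence a connection on $\Hom(E_0,E)$. For a $2$-simplex $\sigma$ and a tangent vector $v$ at $s\in U$, the derivative $\nabla_v\sigma$ is tangent to $F_s$. Set
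\[
A^\nabla(\sigma)(v)=\int_{\Delta^2}\eta(\nabla_v\sigma,\partial_{t_1}\sigma,\partial_{t_2}\sigma)\,dt_1\,dt_2 .
\]
The integrand is holomorphic in $s$, so we obtain an additive map $A^\nabla\colon C_2(U)\to\Omega^1(U)$. Likewise $\int_B\eta\in\O(U)$ for $B\in C_3(U)$. For $a\in\Omega^1(U,\End E)$ and $\gamma\in C_1(U)$, we write $\int_\gamma\mu_a\in\Omega^1(U)$ for the form $v\mapsto\int_{\gamma_s}\mu_{a(v)}$.

\begin{lemma}\label{lem:A}
For $\Sigma\in C_2(U)$ and $B\in C_3(U)$ we have
\[
A^{\nabla+a}(\Sigma)=A^\nabla(\Sigma)+\int_{\partial\Sigma}\mu_a,
\qquad
A^\nabla(\partial B)=d\int_B\eta.
\]
\end{lemma}

\begin{proof}
Replacing $\nabla$ by $\nabla+a$ adds $a(v)^\sharp$ to $\nabla_v\sigma$. The first formula thus follows from \eqref{moment} and Stokes' theorem on the fiber. It shows that $A^\nabla(\partial B)$ does not depend on $\nabla$. So for the second formula we may work locally and take $\nabla=d$ in some frame. Let $\omega$ be the pullback of $\eta$ to $U\times\SL(n,\C)$. Then $d\omega=0$ and $A^\nabla(\partial B)=\int_{\partial B}\omega$, and \eqref{stokes} gives the claim.
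\end{proof}

\subsection{Construction of the Line Bundle}

\begin{definition}
An \emph{edge} over $S$ is a pair $y=(p,\xi)$ consisting of a frame $p$ of $E$ over $S$ and a holomorphic map $\xi\colon S\to\mathfrak{g}$. It runs from $p$ to $pe^\xi$ and traces out the simplex $|y|\in C_1(S)$ given by $t\mapsto\widehat{pe^{t\xi}}$. A \emph{cycle of edges} is a finite formal sum $c=\sum\nu_jy_j$, $\nu_j\in\Z$, for which $|c|=\sum\nu_j|y_j|$ has boundary zero.
\end{definition}

\begin{proposition}\label{prop:line}
Each cycle of edges $c$ determines a line bundle $\Lambda(c)\to S$ with connection. There are parallel isomorphisms
\begin{equation}\label{product}
\Lambda(c)\otimes\Lambda(c')\to\Lambda(c+c')
\end{equation}
which are associative and commutative. These data are natural under pullback and under isomorphisms of $E$.
\end{proposition}

\begin{proof}
Let $\Lambda(c)_s$ be the complex vector space generated by symbols $[\Sigma]$, one for each smooth singular $2$-chain $\Sigma$ in $F_s$ with $\partial\Sigma=|c|_s$, subject to
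\begin{equation}\label{relation}
[\Sigma+\partial B]=\exp\Bigl(2\pi i\int_B\eta\Bigr)\,[\Sigma].
\end{equation}
Such chains exist because $H_1(F_s)=0$. Any two differ by a boundary $\partial B$ because $H_2(F_s)=0$, and the factor in \eqref{relation} depends only on $\partial B$ because $\eta$ has integer periods. Hence $\Lambda(c)_s$ is a line, and each $[\Sigma]$ is a basis.

By Lemma~\ref{lem:fill}, near each point there is $\Sigma\in C_2(U)$ with $\partial\Sigma=|c|$, and any two choices differ locally by some $\partial B$ with $B\in C_3(U)$. By \eqref{relation} the local sections $[\Sigma]$ have holomorphic transition functions. This makes $\Lambda(c)$ a holomorphic line bundle.

To define the connection, write $c=\sum\nu_jy_j$ with $y_j=(p_j,\xi_j)$, and let $\nabla^j$ be the connection on $E$ for which the frame $p_j$ is parallel. For any local connection $\nabla$ on $E$ put
\[
A(c,\Sigma)=A^\nabla(\Sigma)+\sum_j\nu_j\int_{|y_j|}\mu_{\nabla^j-\nabla}.
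\]
Replacing $\nabla$ by $\nabla+a$ changes the first term by $\int_{|c|}\mu_a$ (Lemma~\ref{lem:A}) and the second by $-\int_{|c|}\mu_a$. So $A(c,\Sigma)$ is independent of $\nabla$. The same lemma gives
\[
A(c,\Sigma+\partial B)=A(c,\Sigma)+d\int_B\eta.
\]
Comparing with \eqref{relation}, we see that $2\pi i\,A(c,\Sigma)$ is the connection form, in the trivialization $[\Sigma]$, of a well-defined connection on $\Lambda(c)$.

Define \eqref{product} by $[\Sigma]\otimes[\Sigma']\mapsto[\Sigma+\Sigma']$. This respects \eqref{relation} and is holomorphic, associative and commutative. It is parallel because $A(c,\Sigma)$ is additive in the pair $(c,\Sigma)$. Pullbacks and isomorphisms of $E$ transport the chains $\Sigma$, preserve $\eta$ and $\mu$, and transport the auxiliary connection $\nabla$. This gives naturality.
\end{proof}

\section{The Canonical 2-Gerbe}\label{sec:canonical}

Let $\mathfrak{g}^\circ\subset\mathfrak{g}$ be the open set of matrices having no two eigenvalues that differ by a non-zero element of $2\pi i\Z$. On this set $(1-e^{-\operatorname{ad}\xi})/\operatorname{ad}\xi$ is invertible, so $\exp\colon\mathfrak{g}^\circ\to G$ is a local biholomorphism. It is surjective, as one sees from the Jordan form by choosing one logarithm for each distinct eigenvalue.

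\begin{definition}\label{def:canonical}
For a vector bundle $E\to X$, let $V\to X$ be its frame bundle and let
\[
Y=V\times\mathfrak{g}^\circ\to V^{[2]},\qquad (p,\xi)\mapsto(p,pe^\xi).
\]
The pullback of $E$ to $Y$ carries a tautological edge. Hence its pullbacks to $Y^{[2]}$ and $Z$ carry two and three edges, respectively, and we put
\[
L_{y,y'}=\Lambda(y-y'),\qquad R_z=\Lambda(y_{12}+y_{23}-y_{13}).
\]
In each of the maps $m,\phi,\psi$ of Definition~\ref{def:2gerbe}, the cycles in the source and the cycles in the target have the same sum $c$, namely
\[
y-y'',\qquad y_{12}+y_{23}-y'_{13},\qquad y_{12}+y_{23}+y_{34}-y_{14},
\]
respectively. Define each map by identifying both sides with $\Lambda(c)$ through \eqref{product}. We denote these data by $\mathfrak{G}(E)$.
\end{definition}

\begin{proposition}\label{prop:2gerbe}
$\mathfrak{G}(E)$ is a holomorphic $2$-gerbe with connection, and there is a canonical isomorphism $\mathfrak{G}(f^*E)\cong f^*\mathfrak{G}(E)$.
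\end{proposition}

\begin{proof}
The maps $m,\phi,\psi$ are holomorphic and parallel by Proposition~\ref{prop:line}. Since \eqref{product} is associative and commutative, any product $\Lambda(c_1)\otimes\cdots\otimes\Lambda(c_r)$ is identified with $\Lambda(c_1+\cdots+c_r)$ independently of bracketing and order. Under these identifications $m$, $\phi$ and $\psi$, tensored with identities, become identity maps. So any two composites with the same source and target agree, which proves all four axioms. (If the identity morphisms in $M\otimes\id$ and $\id\otimes M$ are written out, they contribute further factors $L$, to which the same rule applies.)

The manifolds $V,Y,Z,W$ for $f^*E$ are the pullbacks of those for $E$, and the tautological edges correspond. The naturality in Proposition~\ref{prop:line} then identifies the line bundles, the connections and the structure maps.
\end{proof}

\section{The Dixmier--Douady Class}\label{sec:class}

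\subsection{The de Rham Class}

We first compute with complex coefficients, using moving simplices as in \cite{BM3}. For a smooth connection $\nabla$ with curvature $\Theta$, let $c_2(\nabla)=\frac{1}{8\pi^2}\bigl(\tr\Theta^2-(\tr\Theta)^2\bigr)$. Two smooth connections on one bundle have a Chern--Simons form \cite{CS}, natural under pullback, with
\[
d\,\CS(\nabla',\nabla'')=c_2(\nabla'')-c_2(\nabla').
\]
On a trivial bundle, $\CS(d,d+b)=\frac{1}{8\pi^2}\tr\bigl(b\,db+\frac23b^3\bigr)$ whenever $\tr b=0$.

\begin{lemma}\label{lem:deRham}
The classes $\DD^{\mathrm{top}}(\mathfrak{G}(E))$ and $c_2(E)$ have the same image in $H^4(X;\C)$.
\end{lemma}

\begin{proof}
Choose local frames $p_\alpha$ and sections $y_{\alpha\beta}$ of $Y$ over $(p_\alpha,p_\beta)$. Put $T^0_\alpha=\hat p_\alpha$ and $T^1_{\alpha\beta}=|y_{\alpha\beta}|$. By Lemma~\ref{lem:fill}, after refining the cover we can continue to \v{C}ech $k$-cochains $T^k$ with values in $C_k$ such that
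\[
\partial T^k=\cd T^{k-1}\qquad(k=1,2,3).
\]
The sections $[T^2_{\alpha\beta\gamma}]$ trivialize $R_{\alpha\beta\gamma}$. In these trivializations \eqref{relation} shows that $\psi$ is multiplication by
\begin{equation}\label{cocycle}
g_{\alpha\beta\gamma\delta}=\exp\Bigl(2\pi i\int_{T^3_{\alpha\beta\gamma\delta}}\eta\Bigr).
\end{equation}

Pick a smooth connection $\nabla$ on $E$. Over $F$ there is a tautological isomorphism $u\colon\pi^*E_0\to\pi^*E$, and we set
\[
\omega=-\CS(\pi^*\nabla_0,\;u^{-1}\circ\pi^*\nabla\circ u).
\]
The curvature of $\nabla_0$ is $0\oplus\tr\Theta$, so $c_2(\nabla_0)=0$ and $d\omega=-\pi^*c_2(\nabla)$. On a fiber of $F$ the two connections are $d$ and $d+\theta_L$, so $\omega$ restricts to $\eta$.

Let $b_k=\int_{T^k}\omega$. The integral of a form pulled back from $X$ over a $k$-chain vanishes when $k>0$. Hence \eqref{stokes} gives
\[
db_0=-c_2(\nabla),\qquad \cd b_{k-1}+(-1)^kdb_k=0\quad(k=1,2,3).
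\]
In the \v{C}ech--de Rham complex, whose differential on $k$-cochains is $\cd+(-1)^kd$, the coboundary of $b_0+b_1+b_2+b_3$ is therefore $\cd b_3-c_2(\nabla)$. By \eqref{cocycle}, $\cd b_3$ represents $\DD^{\mathrm{top}}(\mathfrak{G}(E))$.
\end{proof}

\subsection{Reduction to a Grassmannian}

Let $A$ be a closed analytic subset of codimension at least $r$ in a complex manifold $N$, and let $\mathcal{F}$ be a locally free sheaf on $N$. Scheja's theorem \cite{Sch} states that $H^q(N,\mathcal{F})\to H^q(N\setminus A,\mathcal{F})$ is bijective for $q\leq r-2$ and injective for $q=r-1$. Equivalently, the cohomology with supports $H^q_A(N,\mathcal{F})$ vanishes for $q<r$. By Poincar\'e duality and dimension, we also have $H^q_A(N;\Z)=0$ for $q<2r$.

Let $\Gr$ be the Grassmannian of $n$-dimensional quotients of $\C^{n+3}$, with universal quotient bundle $Q$.

\begin{proposition}\label{prop:unique}
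Let $\mathcal{K}$ be $\Z$ or $\Z(2)_D$. Suppose that $\kappa$ assigns to each isomorphism class of rank $n$ bundles $E\to X$ a class $\kappa(E)\in H^4(X,\mathcal{K})$, compatibly with pullback. If $\kappa(Q)$ maps to zero in $H^4(\Gr;\C)$, then $\kappa(E)=0$ for all $E$.
\end{proposition}

\begin{proof}
The group $H^4(\Gr;\Z)$ is torsion-free, and $H^3(\Gr,\O)=H^2(\Gr,\Omega^1)=0$. So $H^4(\Gr,\mathcal{K})\to H^4(\Gr;\C)$ is injective, and $\kappa(Q)=0$.

Given $E$, let $\rho\colon N\to X$ be the total space of $\Hom(\C^{n+3},E)$. The maps which are not surjective form an analytic subset $A\subset N$ of codimension $4$. Over $N\setminus A$ the bundle $\rho^*E$ is a quotient of $\C^{n+3}$, so it is a pullback of $Q$. Thus $\rho^*\kappa(E)$ vanishes on $N\setminus A$.

The groups $H^4_A(N;\Z)$, $H^3_A(N,\O)$ and $H^2_A(N,\Omega^1)$ are zero, and hence so is $H^4_A(N,\mathcal{K})$. Restriction from $N$ to $N\setminus A$ is therefore injective on $H^4(\,\cdot\,,\mathcal{K})$, and $\rho^*\kappa(E)=0$. Pulling back along the zero section gives $\kappa(E)=0$.
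\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The $2$-gerbe and part (1) are provided by Proposition~\ref{prop:2gerbe}. The differences
\[
\DD^{\mathrm{top}}(\mathfrak{G}(E))-c_2(E),\qquad \DD(\mathfrak{G}(E))-c_2^B(E)
\]
commute with pullback by (1), and they vanish in $H^4(X;\C)$ by Lemma~\ref{lem:deRham}. By Proposition~\ref{prop:unique} both are zero, which proves (2) and (3).
\end{proof}

\begin{remark}
When $X$ and $E$ are algebraic, so are all the manifolds, bundles and maps in the proof of Proposition~\ref{prop:unique}. In that case it is enough to know $c_2^B$ for algebraic bundles. The proposition also shows that every functorial $2$-gerbe with connection whose topological class is $c_2$ has Dixmier--Douady class $c_2^B$. This applies in particular to the $2$-gerbe of \cite{Up}.
\end{remark}

\section{The Multiplicative Gerbe and Further Outlook}\label{sec:group}

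A multiplicative gerbe with connection \cite{Wa,Up} is given by the data and axioms of Definition~\ref{def:2gerbe}, with $V^{[k+1]}$ replaced by $G^k$ and the projections replaced by the face maps of the nerve of $G$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:group}}]
Regard $(g_1,\ldots,g_k)\in G^k$ as the tuple of frames $1,g_1,g_1g_2,\ldots$ of the trivial bundle $\C^n$. Take $\exp\colon\mathfrak{g}^\circ\to G$ as the submersion, so that a logarithm $\xi$ of $g$ gives an edge $(p,\xi)$ from any frame $p$ to $pg$. Definition~\ref{def:canonical} becomes
\[
L_{\xi,\xi'}=\Lambda\bigl((1,\xi)-(1,\xi')\bigr),\qquad
R_{\xi_{12},\xi_{23},\xi_{13}}=\Lambda\bigl((1,\xi_{12})+(e^{\xi_{12}},\xi_{23})-(1,\xi_{13})\bigr).
\]
Only the face map omitting the first frame disturbs the normalization that this frame is $1$. The automorphism $g_1^{-1}$ of the trivial bundle restores it, and $\Lambda$ is natural under this automorphism, together with its connection and product. So $m,\phi,\psi$ are defined as before and satisfy the axioms for the same reason. Trivializing $E$ over $V^{[k+1]}$ by the first frame identifies $\mathfrak{G}(E)$ with the pullback of these data along the difference maps $V^{[k+1]}\to G^k$.

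To find the class of the gerbe $(\mathfrak{g}^\circ,L,m)$, choose local logarithms $\xi_\alpha$ on $G$ and put $T^1_\alpha=-|(1,\xi_\alpha)|$. After refinement, choose $T^2_{\alpha\beta}$ and $T^3_{\alpha\beta\gamma}$ with $\partial T^k=\cd T^{k-1}$. Let $\omega$ be the pullback of $\eta$ to $F=G\times\SL(n,\C)$ and let $b_k=\int_{T^k}\omega$. By \eqref{relation} the cocycle of the gerbe is $\exp(2\pi i\,b_3)$, and by \eqref{stokes}
\[
db_1=-h^*\eta,\qquad db_2=-\cd b_1,\qquad db_3=\cd b_2,
\]
where $h(g)=\hat g=g\cdot\operatorname{diag}(1,\ldots,1,\det g^{-1})$. So the de Rham class of the gerbe is $\pm[h^*\eta]$. Since $(h,\det)\colon G\to\SL(n,\C)\times\C^*$ is a biholomorphism, $H^3(G;\Z)$ is torsion-free and generated by this class. Finally $G$ is Stein, so $H^2(G,\O^*)\cong H^3(G;\Z)$ by the exponential sequence and Cartan's Theorem~B.
\end{proof}

The gerbe on $G$ thus has the same class, up to sign, as the eigenspace gerbe of \cite{Up}. That paper also states a criterion for multiplicativity on general Stein groups, which we have neither used nor reproved. It would be interesting to transport the multiplicative structure above to the eigenspace model and to express it there without integrals.

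\end{document}
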